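\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\shot}{\mathsf{shot}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\subexp}{\mathrm{SUBEXP}}

\title{Polynomial-time minimization of visibly pushdown automata\\
is exponentially far from optimal,\\ unless NP is subexponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best size guarantee that a polynomial-time algorithm can give
when minimizing deterministic visibly pushdown automata coincides, up to
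polynomials, with the time complexity of SAT. In particular, unless NP can be
solved in time $2^{n^\varepsilon}$ for every $\varepsilon>0$, every such
algorithm returns $2^{k^{\Omega(1)}}$ states on some inputs whose optimum is
$k$. It cannot even tell an $N$-state automaton that shrinks to
$\mathrm{polylog}\,N$ states from one that needs $N/\mathrm{polylog}\,N$. Two
letters suffice. The main step is that it is NP-hard to tell whether two
nondeterministic finite automata have a deterministic separator of polynomial
size, or only separators of exponential size. We prove this with a recursive
knock-out tournament between truth assignments.
\end{abstract}

\section{Introduction}

In a visibly pushdown automaton (VPA), or input-driven
automaton~\cite{Meh80,AM04}, each input letter dictates whether the stack is
pushed, popped or left alone. These automata model recursive programs and
streamed XML documents, and they keep most of the good properties of finite
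automata. They can be determinized, their languages are closed under boolean
operations, and equivalence of deterministic VPA is decidable in polynomial
time. Minimization is the exception. A language may have several smallest
deterministic VPA, and Gauwin, Muscholl and Raskin~\cite{GMR20} proved that the
minimization problem is NP-complete when the alphabet is part of the input.
They also note that approximation within any constant factor is NP-hard.

\medskip

\emph{The price of efficiency.}
Polynomial-time minimization is available for several restricted models, such
as single-entry~\cite{AKMV05}, multiple-entry~\cite{KMV06} and
call-driven~\cite{CW07} automata. In each of them the result can be
exponentially larger than a smallest unrestricted VPA, and so can the canonical
automaton of~\cite{AKMV05}. Block VPA~\cite{CW07} were designed to escape this.
They cost only a quadratic increase in size, but their minimization must be
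supplied with a good partition of the language.

Behind this line of work is one question. Is there a polynomial-time procedure
that, whenever $k$ states suffice, returns far fewer than exponentially many in
$k$? We call such a guarantee the \emph{blow-up} of the procedure.
NP-completeness is compatible with blow-up $k^2$. Even a hardness gap of
$N^\varepsilon$ versus $N^{1-\varepsilon}$, on inputs with $N$ states, would be
compatible with blow-up $k^{\log k}$.

\medskip

Our main result answers the question. Up to polynomials, the blow-up that can
be reached in polynomial time \emph{is} the time needed to solve SAT
(Theorem~\ref{th:main}). This equivalence is unconditional, and it holds over
every fixed alphabet with a call and a return symbol. Write
$\subexp=\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$. It follows
that an exponential blow-up $2^{k^{\Omega(1)}}$ is unavoidable if and only if
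$\np\not\subseteq\subexp$. Under this hypothesis no choice of subclass,
canonical form or partition can give an efficient procedure that avoids the
blow-up. Moreover, learning deterministic VPA from queries takes exponential
time, even if the hypotheses need not be minimal.

The lower bound comes from a problem on finite automata. Given two
nondeterministic finite automata (NFA), we look for a deterministic one (DFA)
that accepts all words of the first and no word of the second. We show that it
is NP-hard to tell whether such a \emph{separator} can have polynomial size or
must have exponential size (Theorem~\ref{th:sep}). The proof is elementary and
does not use the PCP theorem.

\medskip

\emph{Further related work.}
Finding a smallest separator is NP-hard already for languages given by finite
samples or by DFA~\cite{Pfl73,Gol78,KLS21}; see~\cite{LSV26} for recent
algorithms and applications. For samples of size $N$, the optimum is NP-hard to
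approximate within any polynomial~\cite{PW93} and within a factor
$N^{1-\varepsilon}$~\cite{CLN14}, and there are also bounds under cryptographic
assumptions~\cite{KV94}. Our gap is exponential, but our inputs are NFA, so it
does not subsume these results. It has the same form as the gap proved by
Atserias and M\"uller for the length of resolution refutations~\cite{AM20},
although the constructions are different. For query learning~\cite{Ang87},
Michaliszyn and Otop~\cite{MO22} show that deterministic VPA have no efficient
learner in the classical setting, and give one that has access to the stack.

We use three earlier ideas. As in the reduction from immersions
in~\cite{GMR20}, the calls of a word decide what must be remembered about its
internal letters. The first stage of our tournament extends and prunes a short
list of partial assignments, as in the work on membership comparable
sets~\cite{Ogi95,BKS95,AA96}. What is new there is a recursion that lets an NFA
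of polynomial size certify the whole process. Finally, our upper bound uses the
classical reduction of linear representations of tree
series~\cite{BL83,KMW17}.

We do not assume the exponential time hypothesis, a refutation of which has
been announced~\cite{OAI26}. Our corollaries use the much weaker hypothesis
$\np\not\subseteq\subexp$, and Corollary~\ref{cor:exp} shows that for
minimization it cannot be weakened.

\section{Automata}

\subsection{Visibly pushdown automata}

We follow the conventions of~\cite{GMR20}. A \emph{visibly pushdown alphabet}
is a finite set split into \emph{calls} $\Sigma_c$, \emph{returns} $\Sigma_r$
and \emph{internal symbols} $\Sigma_\ell$. A \emph{deterministic VPA} has a
finite set $Q$ of states, an initial state, a set of final states, a finite
stack alphabet $\Gamma$, and three partial functions
\[
Q\times\Sigma_c\to Q\times\Gamma,\qquad
Q\times\Sigma_r\times\Gamma\to Q,\qquad
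Q\times\Sigma_\ell\to Q .
\]
A call pushes one symbol, a return pops one, and an internal symbol does not
touch the stack. A run starts with the empty stack, and it blocks on a return
if the stack is empty. It accepts if it ends in a final state, whatever the
stack contains. \emph{All VPA in this paper are deterministic.}

\medskip

\emph{Minimization.}
We write $\opt(\Cc)$ for the least number of states of a VPA equivalent
to~$\Cc$. A \emph{reducer} is an algorithm that maps every VPA $\Cc$ to an
equivalent VPA. It has \emph{blow-up} $f$ if its output always has at most
$f(\opt(\Cc))$ states.

A \emph{formula} is a nonempty set of clauses with three literals each, not
necessarily distinct. A formula with $n$ variables has at most $8n^3$ clauses,
and we measure the running time for 3-SAT as a function of $n$. Polynomials $p$
have nonnegative integer coefficients and satisfy $p(n)>n$. Our main result is
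the following.

\begin{thm}\label{th:main}
Fix a visibly pushdown alphabet with at least one call and one return. There is
a polynomial $p$ such that the following hold for every nondecreasing function
$f$ that satisfies $f(n)\ge n$ and is computable in time $f(n)^{O(1)}$.
\begin{enumerate}
\item If some polynomial-time reducer has blow-up $f(k)$, then 3-SAT is
decidable in time $f(p(n))^{O(1)}$.
\item If 3-SAT is decidable in time $f(n)$, then some polynomial-time reducer
has blow-up $f(p(k))^{O(1)}$.
\end{enumerate}
\end{thm}

Over the remaining alphabets the stack is never read, and the problem is DFA
minimization. The first part of the theorem rests on the next reduction, in
which the parameter $M$ can be chosen freely.

\begin{prop}\label{prop:gap}
There is a polynomial $p$ with the following property. Given a formula
$\varphi$ with $n$ variables and a power of two $M\ge2$, one can build, in time
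polynomial in $n$ and $2^M$, a VPA $\Cc$ over one call $c$ and one return $r$
that has at most $2^Mp(n+M)$ states and satisfies:
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $\opt(\Cc)\le p(n+M)$.
\item If $\varphi$ is unsatisfiable, then $\opt(\Cc)\ge2^M-1$. More precisely,
every VPA with fewer than $2^M-1$ states disagrees with $\Cc$ on a word of
length at most $p(n+M)$.
\end{enumerate}
\end{prop}

We derive Proposition~\ref{prop:gap} in Section~\ref{sec:reduction} from a
statement about separators, which is proved in Section~\ref{sec:sep}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The second part is proved in Section~\ref{sec:upper}. For the first part, note
that adding unused letters to the alphabet does not change $\opt(\Cc)$. Take
$p$ from Proposition~\ref{prop:gap} and let $F=f(p(2n))$, so that $F\ge n$. Let
$M\ge2$ be the least power of two with $2^M-1>F$. By minimality,
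$2^M\le(F+1)^2$.

If $M>n$, we decide $\varphi$ by trying all assignments. Otherwise we run the
reducer on~$\Cc$. Its output has at most $F$ states if $\varphi$ is
satisfiable, and more than $F$ states if it is not. In both cases the time is
polynomial in $n$ and $2^M$, hence in $F$.
\end{proof}

By the Cook--Levin theorem, $\np\not\subseteq\subexp$ holds if and only if, for
some $\varepsilon\in(0,1)$, 3-SAT is not decidable in time
$2^{O(n^\varepsilon)}$.

\begin{cor}\label{cor:exp}
Over every fixed alphabet with a call and a return, the following are
equivalent.
\begin{enumerate}
\item $\np\not\subseteq\subexp$.
\item For some $d\ge1$, no polynomial-time algorithm distinguishes, for all
large $N$, the $N$-state VPA with $\opt\le(\log N)^d$ from those with
$\opt\ge N/(\log N)^d$.
\item For some $\delta>0$, no polynomial-time reducer has blow-up
$O(2^{k^\delta})$.
\end{enumerate}
\end{cor}

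\begin{proof}
Assume (1), take $\varepsilon$ as above, and let $M\ge2$ be the least power of
two with $M\ge n^\varepsilon$. Pad the VPA $\Cc$ of Proposition~\ref{prop:gap}
with unreachable states, so that it has exactly $N=2^Mp(n+M)$ states. Since
$\log N\ge n^\varepsilon$, there is a $d$ such that $2p(n+M)\le(\log N)^d$ for
all large $n$. So $\opt(\Cc)\le(\log N)^d$ if $\varphi$ is satisfiable, and
$\opt(\Cc)\ge2^{M-1}\ge N/(\log N)^d$ otherwise. As $N=2^{O(n^\varepsilon)}$,
this gives (2).

Assume (2) and let $\delta=1/(2d)$. If $\opt\le(\log N)^d$, a reducer with
blow-up $O(2^{k^\delta})$ returns $O(2^{\sqrt{\log N}})$ states. This is less
than $N/(\log N)^d$ for large $N$, so the reducer would distinguish the two
cases. This gives (3).

If (1) fails, the second part of Theorem~\ref{th:main} gives blow-up
$2^{O(p(k)^\varepsilon)}$ for every $\varepsilon>0$. So (3) fails.
\end{proof}

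A \emph{learner} for an unknown VPA $\Cc$ is a deterministic algorithm that
asks membership queries and proposes VPA as hypotheses. Each wrong hypothesis
is answered by a counterexample, and the learner stops at a correct one. As
usual, a time bound is a function of $k=\opt(\Cc)$ and of the length $\ell$ of
the longest counterexample received so far, and it must hold at every moment.

\begin{cor}\label{cor:learn}
If $\np\not\subseteq\subexp$, then for some $\delta>0$ no learner for VPA over
$\set{c,r}$ runs in time $O(2^{(k+\ell)^\delta})$.
\end{cor}

\begin{proof}
Choose $\varepsilon$, $M$ and $\Cc$ as in the previous proof, and simulate the
learner for $2^M-2$ steps. We answer membership queries using $\Cc$. For each
hypothesis we look for a counterexample of length at most $p(n+M)$. This takes
time $2^{O(n^\varepsilon)}$: the product construction gives a VPA, and hence a
context-free grammar, for the symmetric difference, and short words of a
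grammar are found by dynamic programming. If there is such a counterexample we
return it, and otherwise we declare $\varphi$ satisfiable. If the time runs out
we declare $\varphi$ unsatisfiable.

All hypotheses have fewer than $2^M-1$ states. So if $\varphi$ is
unsatisfiable, each of them has a short counterexample, and our answer is
correct. If $\varphi$ is satisfiable, then $k+\ell\le2p(n+M)$ throughout. For
$\delta$ small enough and $n$ large, the time bound of the learner is then less
than $2^M-2$, so the time does not run out. We have decided 3-SAT in time
$2^{O(n^\varepsilon)}$, a contradiction.
\end{proof}

\subsection{Separators and VPA minimization}\label{sec:reduction}

Our DFA are complete, and our NFA may have several initial states.

\emph{Separators.}
Let $L_0,L_1\subseteq\Sigma^*$ be disjoint. A \emph{separator} is a DFA that
accepts every word of $L_1$ and no word of $L_0$. We call the pair
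\emph{$(M,\ell)$-confusing} if, for every DFA with fewer than $2^M$ states and
each of its states $q$, there are words $u_0\in L_0$ and $u_1\in L_1$ of length
at most $\ell$ that lead from $q$ to the same state. Such a pair has no
separator with fewer than $2^M$ states.

\begin{prop}\label{prop:sep}
Given a formula $\varphi$ with $n$ variables and a power of two $M\ge2$, one
can build, in time polynomial in $n$ and $M$, an alphabet $\Sigma$ and NFA for
two disjoint languages $L_0,L_1\subseteq\Sigma^*$ such that:
\begin{enumerate}
\item A separator with $2^{M+1}+1$ states can be built in time $2^{O(M)}$.
\item If $\varphi$ is satisfiable, there is a separator of size polynomial in
$n$ and $M$.
\item If $\varphi$ is unsatisfiable, the pair is $(M,\ell)$-confusing for some
$\ell$ polynomial in $n$ and $M$.
\end{enumerate}
\end{prop}

A separator may do anything outside $L_0\cup L_1$, whereas a VPA has to be
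right on all words. The stack closes this gap. The VPA runs a separator while
it pushes its input, and it finds out later, while popping, whether the answers
of the separator were meaningful.

\begin{lem}\label{lem:vpa}
Let $M\ge2$, and let $L_0,L_1\subseteq\Sigma^*$ be disjoint languages given by
NFA of total description size $S$. There is a language $K$, over a visibly
pushdown alphabet of size polynomial in $S$, such that:
\begin{enumerate}
\item From the NFA and any separator with $d$ states one can build, in time
polynomial in $d$, $S$ and $M$, a VPA for $K$ with at most $dM+(S+M)^{O(1)}$
states.
\item If the pair is $(M,\ell)$-confusing, then every VPA with fewer than
$2^M-1$ states disagrees with $K$ on a word of length at most $2M(\ell+2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\#$ be a new letter, and let $\Nn$ be an NFA for
$R=(L_0\#\cup L_1\#)^+$. For $u\in R$, let $z(u)\in\set{0,\dots,M-1}$ be the
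number, modulo $M$, of blocks of $u$ that belong to $L_1$. The calls are the
letters of $\Sigma\cup\set{\#}$, the internal symbols are $a_0$ and $a_1$, and
the returns are the transitions of~$\Nn$. The language $K$ consists of the
words $uyv$ such that
\begin{itemize}
\item $u\in R$, and $v$ is an accepting run of $\Nn$ on $u$, written backwards;
\item $y=y_0\cdots y_{M-1}\in\set{a_0,a_1}^M$ and $y_{z(u)}=a_1$.
\end{itemize}

For (1), the VPA works in three phases. First it pushes the calls that it
reads, marking the first one. Meanwhile it runs the separator on each block and
counts the accepted blocks modulo $M$. Next it reads exactly $M$ internal
symbols, and checks that the one indexed by the counter is $a_1$. Finally it
reads transitions of $\Nn$. For each of them it checks that the label is the
popped letter, and that the target is the source of the transition read just
before, or a final state in the case of the first one. When it pops the marked
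letter it also checks that the source is initial. It then enters its only final
state, which has no outgoing transitions.

The third phase succeeds exactly when $v$ is a reversed accepting run on $u$.
In that case $u\in R$, so the separator was right on every block and the
counter was $z(u)$. Hence the VPA accepts $K$. The first phase uses $dM+1$
states, and the other two use $(S+M)^{O(1)}$.

For (2), take a VPA with fewer than $2^M-1$ states, and add a rejecting sink so
that all call and internal transitions are defined. It still has fewer than
$2^M$ states. Call transitions do not read the stack, so on $\Sigma$ they form
a DFA. Let $q_0$ be the initial state. For $j=1,\dots,M-1$ we choose
$u_{j,0}\in L_0$ and $u_{j,1}\in L_1$, of length at most $\ell$, such that
$u_{j,0}\#$ and $u_{j,1}\#$ lead from $q_{j-1}$ to the same state $q_j$. For
$0\le z<M$ let
\[
u^{z}=u_{1,1}\#\cdots u_{z,1}\#\;u_{z+1,0}\#\cdots u_{M-1,0}\# .
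\]
This word has exactly $z$ blocks in $L_1$, and it leads to $q_{M-1}$.

By counting, two different words $y,y'\in\set{a_0,a_1}^M$ lead from $q_{M-1}$
to the same state. Say $y_z=a_1$ and $y'_z=a_0$. Let $v$ be a reversed
accepting run of $\Nn$ on $u^z$. After $u^zy$ and after $u^zy'$ the VPA has the
same state and the same stack. So it treats $u^zyv\in K$ and $u^zy'v\notin K$
alike. Both words have length at most $2(M-1)(\ell+1)+M\le2M(\ell+2)$.
\end{proof}

It remains to pass to two letters. Number the letters of a visibly pushdown
alphabet from $1$ to $J$. Let $\enc$ be the morphism that maps the letter $j$
to $c^jr^jc$ if it is a call, to $c^jr^jr$ if it is a return, and to $c^jr^j$
if it is internal. It is injective, since its images can be decoded from left
to right.

\begin{lem}\label{lem:two}
From a VPA with $d$ states for a language $K$ one can build, in polynomial
time, a VPA with $O(J^2d)$ states for $\enc(K)$. Conversely, for every VPA
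$\Aa$ over $\set{c,r}$ there is a VPA with the same states that accepts a word
$u$ if and only if $\Aa$ accepts $\enc(u)$.
\end{lem}

\begin{proof}
For the first claim, keep the simulated state in memory, and read $c^jr^j$ with
two counters bounded by $J$, pushing and popping a dummy symbol. Then perform
the transition of the letter~$j$, on the extra $c$ or $r$ if there is one.
Block on any other input, and accept only at the end of the code of a letter or
on the empty word, according to the simulated state.

For the second claim, reading $c^jr^j$ from a state $q$ of $\Aa$ neither
depends on the stack nor changes it. The run blocks, or reaches a state $q'$.
In the latter case, an internal letter $j$ leads from $q$ to $q'$, a call $j$
gets the $c$-transition of $q'$, and a return $j$ gets the $r$-transitions
of~$q'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Apply Lemma~\ref{lem:vpa} to the languages of Proposition~\ref{prop:sep}, and
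consider $\enc(K)$. Both $S$ and $J$ are polynomial in $n$ and $M$. By
Lemmas~\ref{lem:vpa} and~\ref{lem:two}, the separator with $2^{M+1}+1$ states
yields a VPA $\Cc$ for $\enc(K)$ within the required size and time. If
$\varphi$ is satisfiable, the small separator yields a VPA of polynomial size
for the same language.

Let $\varphi$ be unsatisfiable, and let $\Aa$ be a VPA over $\set{c,r}$ with
fewer than $2^M-1$ states. The VPA obtained from $\Aa$ by Lemma~\ref{lem:two}
disagrees with $K$ on a word $u$ of polynomial length. So $\Aa$ disagrees with
$\Cc$ on $\enc(u)$, whose length is at most $(2J+1)|u|$.
\end{proof}

\section{Separators are exponentially hard to approximate}\label{sec:sep}

In this section we prove Proposition~\ref{prop:sep}. We fix a formula $\varphi$
with $n$ variables and $m$ clauses.

Here is the idea. A DFA with fewer than $2^M$ states that reads $M$ bits must
lose one of them, although it may choose which one. We distribute the truth
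assignments over the $M$ positions, and regard the lost position as a shot that
eliminates the assignments placed there. Repeating this, we run a knock-out
tournament, and an NFA checks that the champion falsifies $\varphi$. If it
does, every satisfying assignment was shot at some point. A small DFA can
therefore follow one satisfying assignment and always remember the bit at its
position.

The difficulty is the end of the tournament. When only a few assignments
remain, most positions are empty and the shots can miss. We then let each
remaining assignment fill its share of the positions with a smaller tournament
of its own.

\medskip

\emph{Notations.}
We identify $\set{0,1}^i$ with the integers $0,\dots,2^i-1$. For a
\emph{height} $h\ge0$, the alphabet $\Lambda_h$ consists of the \emph{shots}
$\shot_s$ with $s\in\set{0,1}^h$, and the \emph{verdicts} $\out_g$ with
$g\in\set{0,1}^i$ and $1\le i\le h$. We call $s$ and $g$ the \emph{index} of
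the letter. There are fewer than $3\cdot2^h$ letters.

Let $B(h)=6nm\cdot32^h$. All our bounds come from the following inequality,
valid for $h\ge1$:
\begin{equation}\label{eq:rec}
4nm\cdot8^h+\sum_{i=1}^{h-1}2\cdot8^iB(h-i)+4B(h-1)+1\;\le\;B(h).
\end{equation}
Indeed, the first and last terms add up to at most
$5nm\cdot8^h\le\frac5{24}B(h)$. The sum is at most
$2B(h)\sum_{i\ge1}4^{-i}=\frac{16}{24}B(h)$, and $4B(h-1)=\frac3{24}B(h)$.

\medskip

\emph{The tournament.}
Let $h\ge1$. The \emph{players} are the pairs $(a,\beta)$, where $0\le a<2^h$
and $\beta\in\set{0,1}^n$ is an assignment. A player has a \emph{name}, which
is initially $a$ and changes over time. Several players may share a name. The
tournament is a sequence of \emph{rounds}. A round of \emph{level} $i$ has a
\emph{loser} $e\in\set{0,1}^i$, and it eliminates the players named $e$.

A \emph{halving} of level $i$ starts with names below $2^{i+1}$ and consists of
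$2^i$ rounds of level $i$, numbered $j=0,\dots,2^i-1$. If round $j$ has loser
$e$, then at the end of this round the players named $2^i+j$ are renamed $e$.
So after the halving all names are below $2^i$. The tournament of height $h$
has three stages.
\begin{enumerate}
\item \emph{Qualification.} For $t=1,\dots,n$, every remaining player changes
its name from $a$ to $2a+\beta_t$, where $\beta$ is its assignment. Then a
halving of level $h$ is played.
\item \emph{Descent.} One halving of each level $h-1,h-2,\dots,1$ is played, in
this order.
\item \emph{Final.} One round of level $1$ is played, with no renaming.
\end{enumerate}

\begin{lem}\label{lem:champion}
For every sequence of losers, exactly one player is never eliminated.
\end{lem}

\begin{proof}
In each round of a halving of level $i$, one name below $2^i$ is vacated and
then taken over. So the halving maps $2^i$ of the old names bijectively onto
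the names below $2^i$, and eliminates the players with other names. By
induction on $t$, after $t$ halvings of the qualification the following holds
for each name below $2^h$: its holders are exactly the players that extend some
one tuple $(a,\beta_1,\dots,\beta_t)$. For $t=n$, each name has exactly one
holder. The descent leaves two players, named $0$ and $1$, and the final
eliminates one of them.
\end{proof}

We call this player the \emph{champion}.

\medskip

\emph{Records.}
We define languages $W_h\subseteq\Lambda_h^*$ by induction, starting from
$W_0=\set{\shot_\epsilon}$. Let $1\le i\le h$ and $e\in\set{0,1}^i$, and let
$v\in\Lambda_h^*$ be a word in which every verdict has an index longer than
$i$. We write $v|e\in\Lambda_{h-i}^*$ for the word obtained from $v$ by keeping
the letters whose index begins with $e$, and deleting this prefix from their
indices. If $v|e\in W_{h-i}$, we call $v\,\out_e$ a \emph{record} of a round of
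level $i$ with loser $e$.

For $h\ge1$, a word is in $W_h$ if it is a concatenation of records, one for
each round of the tournament of height $h$ in order, such that the assignment
of the resulting champion \emph{falsifies}~$\varphi$. This factorization is
unique, because a record of level $i$ ends at its first verdict with an index
of length at most $i$. Every word of $W_h$ begins with a shot, because the
first round has level $h$.

\medskip

In the automata below, a round of level $i<h$ costs $O(i)$ bits of memory and
lowers the height by $i$. Variables and clauses are remembered only during the
qualification, where the recursion stops at once. This is why the sizes stay
polynomial in $n$ and $2^h$.

\begin{lem}\label{lem:nfa}
The language $W_h$ is accepted by an NFA $\Nn_h$ with at most $B(h)$ states,
which can be built in time polynomial in $n$ and $2^h$.
\end{lem}

\begin{proof}
The NFA $\Nn_0$ has two states. For $h\ge1$, the NFA $\Nn_h$ guesses the
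champion as it goes, and keeps the current round and the current name of this
player in its state. At the start it guesses the initial name and a clause. At
the start of the $t$-th halving of the qualification it guesses a value
$\beta_t$ that makes no literal of the clause true, and updates the name. It
forgets the clause when the qualification ends.

At the start of a round of level $i$, it guesses a loser $e$ different from the
current name. It then simulates $\Nn_{h-i}$ on $v|e$, where $v$ is the part of
the round read so far. The only verdict with an index of length at most $i$
that it allows is $\out_e$, and only when $\Nn_{h-i}$ is in a final state. On
this letter it updates the name and starts the next round. After the final it
enters its only final state, which has no outgoing transitions.

An accepting run exists if and only if the input is a sequence of records for
the tournament in which some player that falsifies a clause is never
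eliminated. By Lemma~\ref{lem:champion}, this means that the input is in $W_h$.

We count the states. In the qualification there are $n2^h$ rounds, $2^{h+1}$
names, $2^h$ losers, $m$ clauses and two states of $\Nn_0$. This gives
$4nm\cdot8^h$ states. The halving of level $i$ in the descent needs at most
$2^i\cdot2^{i+1}\cdot2^i\cdot B(h-i)$ states, and the final needs at most
$4B(h-1)$. With the final state, the total is at most $B(h)$
by~\eqref{eq:rec}. Building $\Nn_0,\dots,\Nn_h$ in turn takes polynomial time.
\end{proof}

A \emph{tracker} is a DFA over $\Lambda_h$, without final states, in which
every state is labeled by a \emph{position} in $\set{0,1}^h$. A word $w$
\emph{hits} the tracker if $w=w'\,\shot_s\,w''$, where the state reached on
$w'$ has position $s$.

\begin{lem}\label{lem:tracker}
If $\varphi$ is satisfiable, there is a tracker $\Tt_h$ with at most $B(h)$
states that is hit by every word of $W_h$.
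\end{lem}

\begin{proof}
Fix a satisfying assignment $\alpha$. The tracker $\Tt_0$ has one state, with
position $\epsilon$. For $h\ge1$, the tracker $\Tt_h$ follows the player
$(0,\alpha)$. During a round of level $i$, its state consists of the round, the
current name $a$ of this player, and a state $q$ of $\Tt_{h-i}$. The state $q$
is reset to the initial state when the round starts.

If $a<2^i$, we read $a$ as a word in $\set{0,1}^i$. Then $q$ is the state that
$\Tt_{h-i}$ reaches on $v|a$, where $v$ is the part of the round read so far,
and the position of $\Tt_h$ is $a$ followed by the position of $q$. If
$a\ge2^i$, then $q$ does not move and the position is arbitrary.

A verdict $\out_e$ with $|e|=i$ ends the round, and the name is updated by the
rules of the tournament. This is deterministic, because $\alpha$ is fixed. The
tracker enters a sink, with an arbitrary position, when the player is
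eliminated, when the tournament is over, or when it reads a verdict with an
index shorter than $i$. Counting as in Lemma~\ref{lem:nfa}, but without losers
and clauses, gives at most $B(h)$ states.

Let $w\in W_h$. The champion falsifies $\varphi$, so $(0,\alpha)$ is eliminated
in some round. Let $i$ be the level of this round and $v\,\out_e$ its record.
While $v$ is read, the name of the player is $e$. Since $v|e\in W_{h-i}$, the
word $v|e$ hits $\Tt_{h-i}$ by induction, say at a letter $\shot_s$. This
letter comes from a letter $\shot_{es}$ of $v$, and just before it the position
of $\Tt_h$ is $es$. So $w$ hits $\Tt_h$.
\end{proof}

For unsatisfiable formulas we use the following \emph{game of height $h$}.
Hunter and Opponent build a word over $\Lambda_h$, starting from the empty
word. In each move, Hunter either appends a verdict of his choice or asks for a
shot. In the second case Opponent appends a shot of \emph{her} choice.

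\begin{lem}\label{lem:hunter}
If $\varphi$ is unsatisfiable, Hunter has a strategy that reaches a word of
$W_h$ in at most $B(h)$ moves, whatever Opponent does.
\end{lem}

\begin{proof}
For $h=0$ he asks for one shot. For $h\ge1$ he produces one record for each
round. Every assignment falsifies $\varphi$, so the result is in $W_h$ whoever
the champion is.

In a round of level $i$ he maintains $2^i$ plays of the game of height $h-i$,
one for each $e\in\set{0,1}^i$, and follows his strategy for height $h-i$ in
all of them. If $v$ is the part of the round built so far, the word of play $e$
is $v|e$. He applies the first of these rules that is applicable.
\begin{itemize}
\item If some play $e$ has reached $W_{h-i}$, he appends $\out_e$. This
completes a record.
\item If the strategy prescribes a verdict $\out_g$ in some play $e$, he
appends $\out_{eg}$.
\item Otherwise the strategy asks for a shot in \emph{every} play, and he asks
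for a shot. The answer is $\shot_{es}$ for exactly one $e\in\set{0,1}^i$. He
takes $\shot_s$ as the answer in play $e$, and the other plays keep waiting.
\end{itemize}
Each move except the last advances exactly one play. So if the plays last at
most $\ell\ge1$ moves, the round lasts at most $2^i\ell+1\le2^{i+1}\ell$ moves.
We can take $\ell=1$ in the qualification and $\ell=B(h-i)$ afterwards. The
total number of moves is at most
\[
n2^h\cdot2^{h+1}+\sum_{i=1}^{h-1}2^i\cdot2^{i+1}B(h-i)+4B(h-1),
\]
which is at most $B(h)$ by~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let $M=2^h$, so that $B(h)=6nmM^5$, and let $\Sigma=\Lambda_h\cup\set{0,1}$. We
index the bits of a word $x\in\set{0,1}^M$ by $\set{0,1}^h$. For
$b\in\set{0,1}$, let $L_b$ be the set of words obtained from a word of $W_h$ by
inserting, before each occurrence of a shot $\shot_s$, some word
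$x\in\set{0,1}^M$ with $x_s=b$. Different occurrences may get different words.

An NFA for $L_b$ simulates $\Nn_h$. At the start of each inserted word it
guesses $s$, and then it counts $M$ bits, checking that $x_s=b$ and that the
next letter is $\shot_s$. It has at most $(M^2+1)B(h)$ states.

(1) Every word of $L_b$ begins with $x\,\shot_s$ for some $x$ and $s$ with
$x_s=b$. So $L_0$ and $L_1$ are disjoint. They are separated by the DFA that
stores the first $M$ bits, using $2^{M+1}-1$ states, and then enters an
accepting or a rejecting sink according to $x_s$.

(2) The separator runs the tracker $\Tt_h$ on the letters of $\Lambda_h$. While
an inserted word $x$ is read, the tracker stays in one state, with some
position $s$, and the separator stores the single bit $x_s$. If the next letter
is $\shot_s$, the separator enters an accepting sink if $x_s=1$ and a rejecting
sink if $x_s=0$. Otherwise it goes on. By Lemma~\ref{lem:tracker} it enters a
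sink on every word of $L_b$, and at that moment $x_s=b$. It has at most
$2(M+1)B(h)+2$ states.

(3) Take a DFA with fewer than $2^M$ states and one of its states $q$. We play
as Opponent against the strategy of Lemma~\ref{lem:hunter}. Along the way we
build words $u_0$ and $u_1$, initially empty, that lead from $q$ to the same
state $q'$. When Hunter appends a verdict, we append it to both words. When he
asks for a shot, we take two different words $x,x'\in\set{0,1}^M$ that lead
from $q'$ to the same state. After exchanging them if necessary, there is an
$s$ with $x_s=0$ and $x'_s=1$. We answer $\shot_s$, and we append $x\,\shot_s$
to $u_0$ and $x'\,\shot_s$ to $u_1$. In both cases the two words still lead to
the same state.

After at most $B(h)$ moves the play is a word of $W_h$. Then $u_0\in L_0$ and
$u_1\in L_1$, and both have length at most $(M+1)B(h)$.
\end{proof}

This completes the proof of Proposition~\ref{prop:gap}. It also gives the
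announced result on finite automata.

\begin{thm}\label{th:sep}
There is a $\delta>0$ for which the following problem is NP-hard. Given an
integer $S$ in unary and two NFA with at most $S$ states that accept disjoint
languages, distinguish the case where some separator has at most $S$ states
from the case where every separator has at least $2^{S^\delta}$ states.
\end{thm}

\begin{proof}
Assume $n\ge2$, and apply Proposition~\ref{prop:sep} with the least power of
two $M\ge n$. For some integer constant $d$, the number $S=n^d$ bounds the
sizes of the two NFA and of the separator in the satisfiable case. In the
unsatisfiable case every separator has at least $2^M\ge2^{S^{1/d}}$ states.
\end{proof}

\section{A SAT algorithm gives a reducer}\label{sec:upper}

It remains to prove the second part of Theorem~\ref{th:main}. Membership in NP
is not enough for this, because it gives a formula whose size depends on the
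input automaton. We need one whose size depends only on the target size. The
alphabet is fixed in this section.

\medskip

\emph{Linear representations.}
We add a new return symbol $\dashv$. The \emph{well-matched} words over the
extended alphabet are generated, without ambiguity, by the rules
$w::=\epsilon\mid wa\mid wcwr$, where $a$ is internal, $c$ is a call and $r$ is
a return. We regard them as terms.

Given a VPA $\Aa$, we add a new final state. From every final state, including
the new one, we let $\dashv$ pop any symbol and lead to the new state. Let
$\chi_\Aa$ be the characteristic function of the set of well-matched words
accepted by the extended VPA. These are the words of $L(\Aa)$ followed by one
$\dashv$ for each unmatched call. So $\chi_\Aa=\chi_\Cc$ if and only if $\Aa$
and $\Cc$ are equivalent.

A \emph{representation} of dimension $d$ consists of a vector
$\mu(\epsilon)\in\mathbb F_2^d$, linear maps $A_a$ and bilinear maps $A_{c,r}$
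on $\mathbb F_2^d$ with values in $\mathbb F_2^d$, and a linear form $\lambda$.
We let
\[
\mu(wa)=A_a(\mu(w)),\qquad \mu(wcw'r)=A_{c,r}(\mu(w),\mu(w')),
\]
and say that the representation computes the function
$w\mapsto\lambda(\mu(w))$. The second part of the next lemma is
classical~\cite{BL83,KMW17}, and we recall its proof.

\begin{lem}\label{lem:linear}
If $\Aa$ has $j$ states, a representation of $\chi_\Aa$ of dimension $(j+1)^2$
can be built in polynomial time. Every representation can be turned, in
polynomial time, into one of least dimension for the same function.
\end{lem}

\begin{proof}
For states $q,q'$ of the extended VPA, let $\mu(w)_{q,q'}=1$ if $w$ leads from
$q$ to $q'$, and $0$ otherwise. Then $\mu(wa)$ is linear in $\mu(w)$, and
\[
\mu(wcw'r)_{q,q'}=\sum\mu(w)_{q,q_1}\,\mu(w')_{q_2,q_3}.
\]
The sum ranges over the triples $(q_1,q_2,q_3)$ such that $c$ leads from $q_1$
to $q_2$ pushing some symbol, and $r$ leads from $q_3$ to $q'$ popping that
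symbol. The form $\lambda$ adds up the entries $(q,q')$ with $q$ initial and
$q'$ final. By determinism, each of these sums has at most one nonzero term.

For the second part, let $U$ be the span of all vectors $\mu(w)$. It is the
least subspace that contains $\mu(\epsilon)$ and is closed under the maps. Let
$\Phi$ be the least space of linear forms on $U$ that contains $\lambda$ and is
closed under composition with the maps $A_a$, $A_{c,r}(x,\cdot)$ and
$A_{c,r}(\cdot,x)$, for $x\in U$. By multilinearity it suffices to test these
closure conditions on bases. So both spaces can be computed in polynomial time
by Gaussian elimination.

Let $Z\subseteq U$ be the common kernel of $\Phi$. All the maps and $\lambda$
descend to $U/Z$, which gives a representation of the same function. The space
$\Phi$ is spanned by the forms $\mu(w)\mapsto\lambda(\mu(C[w]))$, where $C$ is
a term with one hole. Hence $\dim U/Z$ is the rank of the matrix with entries
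$\lambda(\mu(C[w]))$, indexed by $C$ and $w$. This matrix depends only on the
function, and its rank is at most the dimension of any representation of the
function.
\end{proof}

Equality of two represented functions can thus be tested in polynomial time.
The direct sum of the representations computes the sum of the functions, and we
check that it reduces to dimension~$0$.

\begin{lem}\label{lem:compress}
There are a polynomial $p$ and a polynomial-time algorithm that, given a VPA
$\Cc$ and an integer $j$ in unary, either correctly reports that $\opt(\Cc)>j$
or outputs a formula with at most $p(j)$ variables. The formula is satisfiable
if and only if $\opt(\Cc)\le j$, and every satisfying assignment contains the
description of a VPA with at most $j$ states that is equivalent to~$\Cc$.
\end{lem}

\begin{proof}
Compute a representation of $\chi_\Cc$ of least dimension. If this dimension
exceeds $(j+1)^2$, then $\opt(\Cc)>j$ by Lemma~\ref{lem:linear}. Otherwise the
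representation has size polynomial in $j$. A VPA $\Aa$ with at most $j$ states
pushes at most $j|\Sigma_c|$ different symbols, so it has a description of size
polynomial in $j$ as well. From these two objects we can test
$\chi_\Aa=\chi_\Cc$ in time polynomial in~$j$. The Cook--Levin construction
turns this test into the required formula.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:main}]
Let $\Cc$ have $N$ states and let $k=\opt(\Cc)$. For $j=1,\dots,N$ the reducer
applies Lemma~\ref{lem:compress}. If it gets a formula, it searches for a
satisfying assignment by fixing the variables one at a time and calling the
3-SAT algorithm. It abandons each search after $N$ steps. It returns the first
VPA that it finds, or $\Cc$ if it finds none. This takes polynomial time.

For $j=k$, the complete search succeeds within $T=f(p(k))^{O(1)}$ steps. If
$T\le N$, the output has at most $k$ states. Otherwise it has at most $N<T$
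states.
\end{proof}

\section*{Conclusions}

The blow-up of polynomial-time VPA minimization and the running time of SAT
determine each other up to polynomials. So the exponential loss of the known
minimization procedures is shared by every efficient procedure, unless
$\np\subseteq\subexp$. On the positive side, Lemma~\ref{lem:compress} shows
that over a fixed alphabet, SAT-based minimization only needs formulas of size
polynomial in the target size, however large the input is.

We have not tried to optimize the polynomials, and the exponent $\delta$ that
we obtain is small. Our hard languages need deep stacks. It remains open what
blow-up can be reached when the nesting depth is bounded, and in particular for
the immersions of~\cite{GMR20}.

\end{document}
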